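\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\per}{\operatorname{per}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\tOm}{\widetilde\Omega}

\begin{document}
\title{Pricing Permutation Bets to Relative Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parimutuel market on the ranking of $n$ candidates produces a doubly stochastic matrix $Q$ of marginal prices, and the maximum entropy criterion extends $Q$ to prices for all $n!$ outcomes. Agrawal, Wang and Ye proposed an algorithm for fitting this model to relative error $\eps$ in time $\poly(n,1/\eps,1/q_{\min})$, where $q_{\min}$ is the smallest positive price. Later work removes the dependence on $q_{\min}$ for additive error. We remove it for relative error. Given the logarithms of the prices, our randomized algorithm uses $\eps^{-2}\poly(n,\log(1/\eps))$ arithmetic operations for every $Q$, and matches all marginals and the entropy to within a factor $1\pm\eps$. We also show that this guarantee cannot be extended to joint prices. For every fixed $\gamma>0$, it is \#P-hard to approximate the price of one outcome, or of a conjunction of two candidate-position pairs, within a factor $\exp(n^{1-\gamma})$, even when $q_{\min}\ge n^{-\gamma}$. In particular, the parameters of the model are \#P-hard to approximate, although its partition function can be approximated in randomized polynomial time.
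\end{abstract}

\section{Introduction}
A market on the outcome of a race cannot list a contract for each finishing order. The Proportional Betting mechanism of Agrawal, Wang and Ye \cite{AWY} lists the $n^2$ candidate-position pairs instead. Clearing the market gives a doubly stochastic matrix $Q$, whose entry $Q_{ij}$ is the price of candidate $i$ finishing in position $j$. A joint distribution on rankings is then obtained by maximizing entropy subject to these marginals.

We study how accurately this distribution can be computed. Relative error is the natural measure, since a bet is quoted by its odds, and an additive guarantee says nothing about the odds on a long shot. There are two questions. Can a model be fitted to every marginal price, however small, at a cost that does not depend on the prices? And can the remaining prices, those of joint events, be found to the same accuracy? We answer the first question affirmatively and the second negatively.

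\subsection{Previous Work}
The final theorem of \cite{AWY} states that weights on permutations, with marginals between $(1-\eps)Q$ and $Q$ and with nearly maximum entropy, can be found in time $\poly(n,1/\eps,1/q_{\min})$. The method combines the ellipsoid algorithm with the permanent approximation of Jerrum, Sinclair and Vigoda \cite{JSV}. The same paper has a \#P-hardness result, whose argument concerns exact evaluation of the optimality conditions and does not address approximation. Our proofs use neither result.

Singh and Vishnoi \cite{SV} showed, for general set families, that maximum entropy computation and approximate counting reduce to each other. Their algorithm has additive error in the marginals, and its running time is polynomial in the inverse distance from the marginal vector to the boundary of the polytope. Straszak and Vishnoi \cite{StV} proved that near-optimal parameters of norm $\poly(n,\log(1/\eps))$ always exist. With approximate counting, this gives additive error $\eps$ in time $\poly(n,1/\eps)$ for every $Q$. To deduce relative error $\eps$ one must ask for additive error $\eps q_{\min}$, and the factor $\poly(1/q_{\min})$ returns. These are the best bounds we know of for permutations.

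More is known when the partition function can be evaluated exactly. For spanning trees, Asadpour et al.\ \cite{AGMOS} obtain a relative upper bound on the marginals in time polynomial in $\log(1/q_{\min})$. Strongly polynomial algorithms exist for matrix scaling \cite{LSW} and frame scaling \cite{DR}. On the negative side, Bresler, Gamarnik and Shah \cite{BGS} and Montanari \cite{Mon} proved that recovering parameters from marginals is hard in certain graphical models. Their reductions start from the hardness of approximate counting, which is not available for permutations.

\subsection{Our Contribution}
We prove the following results.
\begin{itemize}
\item For every $Q$, we compute parameters whose distribution has marginals between $(1-\eps)Q$ and $(1+\eps)Q$ (Theorem~\ref{main}). Apart from one logarithm per entry of $Q$, the algorithm is strongly polynomial. Its dependence on the accuracy is $\eps^{-2}$ up to logarithmic factors, as for the permanent itself.
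\item This guarantee implies a relative approximation of the maximum entropy, and closeness to the maximum entropy distribution in K-L distance (Lemma~\ref{entropy}).
\item Relative approximation of the joint price of two pairs, or of a single outcome, is \#P-hard, and so is additive approximation of the optimal parameters (Theorem~\ref{hard}). This holds even when $q_{\min}\ge n^{-\gamma}$, so allowing time $\poly(1/q_{\min})$ does not help.
\end{itemize}

\section{Background}
Let $Q$ be a rational doubly stochastic matrix of order $n\ge2$, with support $E$ of size $m$. Let $\Omega$ be the set of permutations $\sigma$ whose matrix $M_\sigma$ is supported in $E$, and let $\bullet$ be the entrywise inner product. For $Y\in\mathbb R^E$, put
\[
w_\sigma(Y)=e^{Y\bullet M_\sigma},\qquad p^Y_\sigma=\frac{w_\sigma(Y)}{\per(e^Y)},\qquad Q^Y=\sum_{\sigma\in\Omega}p^Y_\sigma M_\sigma .
\]
Here $e^Y$ is the entrywise exponential, taken to be zero outside $E$. Two matrices on $E$ are \emph{equivalent} if their difference has the form $(u_i+v_j)$; they then give the same distribution. The norms $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are entrywise, and $H$ denotes entropy.

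The dual of the maximum entropy problem, in the form used in \cite{AWY}, is to minimize
\[
\Psi(Y)=\sum_{\sigma\in\Omega}w_\sigma(Y)-Q\bullet Y .
\]
By Birkhoff's theorem, $Q=\sum_\sigma\pi_\sigma M_\sigma$ with $\pi_\sigma>0$ for all $\sigma\in\Omega$. Thus $\Psi=\sum_\sigma(e^{s_\sigma}-\pi_\sigma s_\sigma)$ with $s_\sigma=Y\bullet M_\sigma$. This is coercive in $s$, so $\Psi$ attains its minimum on every affine subspace. A global minimizer $Y^*$ satisfies $Q^{Y^*}=Q$. For any distribution $p$ on $\Omega$ with marginal matrix $P$,
\begin{equation}\label{gibbs}
\ln\per(e^Y)-P\bullet Y=H(p)+\KL(p\,\|\,p^Y).
\end{equation}
Hence $p^Y$ is the unique maximum entropy distribution with marginals $Q^Y$. In particular, the outcome prices are $p^*=p^{Y^*}$.

We use three published algorithms.
\begin{enumerate}
\item \emph{Counting and sampling} \cite{JSV}. Let $A$ be a nonnegative rational matrix of encoding length $b$ with $\per A>0$. One can estimate $\per A$ to relative error $\theta$, with failure probability $\zeta$, in time $\theta^{-2}\poly(b,\log\frac1{\theta\zeta})$. One can sample $\sigma$ with probability proportional to $\prod_iA_{i\sigma(i)}$, up to total variation error $\zeta$, in time $\poly(b,\log\frac1\zeta)$. See \cite{CGVY} for a much faster estimator.
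\item \emph{Linear programming} \cite{Tardos}. A linear program whose constraint matrix has entries $0,\pm1$ can be solved in strongly polynomial time, for any rational objective and right-hand side.
\item \emph{The central-cut ellipsoid method} \cite[Section~3.2]{GLS}. Start from a ball of radius $R$ in $\mathbb R^d$, and suppose that a cut through the current center is supplied at each step. After $\poly(d,\log R,\log(1/v))$ steps on numbers of polynomial length, the method has an ellipsoid of volume less than $v$ containing every point of the ball that satisfies all the cuts.
\end{enumerate}
The first of these can be made independent of the size of the weights.

\begin{lemma}\label{count}
Let $Y$ be a rational matrix on a support that contains a permutation. One can estimate $\ln\per(e^Y)$ to additive error $\theta$, with failure probability $\zeta$, in $\theta^{-2}\poly(n,\log\frac1{\theta\zeta})$ arithmetic operations. One can sample from $p^Y$, up to total variation error $\zeta$, in $\poly(n,\log\frac1\zeta)$ operations.
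\end{lemma}
\begin{proof}
Subtract from $Y$ the optimal dual variables of the assignment problem. This shifts $\ln\per(e^Y)$ by a known amount. Afterwards all entries of $e^Y$ are at most $1$, and some permutation has weight $1$. Computing these entries to $b$ bits takes $\poly(n,b)$ operations and changes the weights of the permutations by at most $n\cdot n!\,2^{-b}$ in total. Apply \cite{JSV} with $b=O(n\log n+\log\frac1{\theta\zeta})$, omitting $\theta$ in the case of sampling.
\end{proof}

\section{Pricing the Outcome Permutations}
\subsection{Relative error criterion}
We first show that it is enough to control the marginals.

\begin{lemma}\label{entropy}
If $(1-\eps)Q\le Q^Y\le(1+\eps)Q$ with $0<\eps<1$, then
\[
|H(p^Y)-H(p^*)|\le\eps H(p^*),\qquad \KL(p^*\|\,p^Y)\le\frac{2\eps}{1-\eps}H(p^*).
\]
\end{lemma}
\begin{proof}
There are doubly stochastic matrices $P,P'$ supported in $E$ with $Q^Y=(1-\eps)Q+\eps P$ and $Q=(Q^Y+\eps P')/(1+\eps)$. The maximum entropy is a nonnegative concave function of the marginals. This gives $H(p^Y)\ge(1-\eps)H(p^*)$ and $H(p^*)\ge H(p^Y)/(1+\eps)$.

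The left side of (\ref{gibbs}) is affine and nonnegative in $P$. Evaluating it at $Q^Y=(1-\eps)Q+\eps P$ gives $H(p^Y)\ge(1-\eps)\big(H(p^*)+\KL(p^*\|\,p^Y)\big)$, and the second bound follows.
\end{proof}

In particular, the weights $p^Y/(1+\eps)$ meet both requirements of the theorem in \cite{AWY}, with $2\eps$ in place of $\eps$. By Pinsker's inequality, sampling from $p^Y$ also prices every event to small additive error.

\subsection{Complexity of the Maximum Entropy Model}
One might hope for more, namely that $Y$ is close to $Y^*$ and prices every event to small relative error. The next theorem rules this out.

\begin{theorem}\label{hard}
Fix $\gamma\in(0,1)$. Each of the following problems is \#P-hard under polynomial-time Turing reductions, even when every nonzero entry of $Q$ is at least $n^{-\gamma}$.
\begin{enumerate}
\item[(a)] Given $Q$ and $\sigma\in\Omega$, approximate $p^*_\sigma$ within a factor $\exp(n^{1-\gamma})$.
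\item[(b)] Given $Q$ and two candidate-position pairs, approximate within the same factor the probability under $p^*$ that both occur.
\item[(c)] Given $Q$, find $Y$ with $\|Y-Y^*\|_\infty\le n^{-\gamma}$ for some minimizer $Y^*$.
\end{enumerate}
\end{theorem}
\begin{proof}
We attach to a small market a chain of $k$ gadgets, each of which doubles the error in our current estimate of one parameter. A crude price in the large market then improves the estimate by one bit. Repeating this gives the parameters of the small market to exponential precision, which suffices to compute permanents exactly. The appendix has the construction and the complete reduction.
\end{proof}

\paragraph{\it Remark:} The last step of the reduction also shows that fitting the marginals in time $\poly(n,\log(1/\eps))$ is \#P-hard, as one would expect from \cite{SV}.

\subsection{An Approximation Algorithm}
The difficulty is that the noise in estimating a large marginal can exceed the whole of a small one. We therefore freeze the parameters one at a time, from the largest price to the smallest, and solve each remaining problem on the scale of its own largest price.

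Order $E$ as $e_1,\dots,e_m$ so that the prices $q_k=Q_{e_k}$ are nonincreasing. Let $V_k$ be the space of matrices supported on $S_k=\{e_k,\dots,e_m\}$. For $0<\eps<1$, put
\[
\eta=\frac{\eps^2}{100m},\qquad \theta=\frac{\eps}{120m},\qquad\text{so that}\quad\theta^2=\frac{\eta}{144m}.
\]

\begin{lemma}\label{nested}
Let $Y^0=0$. Suppose that, for $k=1,\dots,m$,
\begin{equation}\label{stage}
Y^k\in Y^{k-1}+V_k,\qquad \Psi(Y^k)\le\min_{Y^{k-1}+V_k}\Psi+\eta q_k .
\end{equation}
Then $Y=Y^m$ satisfies $(1-\eps/2)Q\le Q^Y\le(1+\eps/2)Q$.
\end{lemma}
\begin{proof}
Fix $k$. We have $Y+V_k=Y^{k-1}+V_k$, and $\Psi(Y^j)\le\Psi(Y^{j-1})+\eta q_j$ for each $j>k$. So $Y$ minimizes $\Psi$ on $Y+V_k$ up to an error $m\eta q_k$.

Write $\sum_\sigma w_\sigma(Y)(M_\sigma)_{e_k}=\rho q_k$. Adding $-\ln\rho$ to the entry $e_k$ of $Y$ decreases $\Psi$ by $q_k(\rho-1-\ln\rho)$. Hence $\rho-1-\ln\rho\le\eps^2/100$, which gives $|\rho-1|\le\eps/5$. Since this holds for all $k$, summing over one row gives $|\per(e^Y)-1|\le\eps/5$. Dividing proves the lemma.
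\end{proof}

It remains to carry out one stage (\ref{stage}). Fix $k$ and $\mathcal A=Y^{k-1}+V_k$. Let $\Omega_k$ consist of the permutations in $\Omega$ that use an entry of $S_k$, and let $C$ be the restriction of $Q/q_k$ to $S_k$. Its entries lie in $[0,1]$. Define
\[
v_\sigma(Y)=\frac{w_\sigma(Y)}{q_k},\qquad G(Y)=\sum_{\sigma\in\Omega_k}v_\sigma(Y),\qquad h(Y)=G(Y)-C\bullet Y .
\]
On $\mathcal A$, the function $\Psi-q_kh$ is constant. Let $Y^\sharp$ minimize $h$ on $\mathcal A$, and put $\Delta(Y)=h(Y)-h(Y^\sharp)$. We need a point with $\Delta\le\eta$.

Optimality means that $\sum_{\Omega_k}v_\sigma(Y^\sharp)M_\sigma$ agrees with $C$ on $S_k$. Hence $v_\sigma(Y^\sharp)\le1$ for $\sigma\in\Omega_k$, and $G(Y^\sharp)\le m$. It also gives $\Delta=\sum_{\Omega_k}\big(v_\sigma-v_\sigma^\sharp-v_\sigma^\sharp\ln(v_\sigma/v_\sigma^\sharp)\big)$, where $v^\sharp=v(Y^\sharp)$. Since $\ln x\le x/2$, we obtain
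\begin{equation}\label{mass}
G(Y)\le2\Delta(Y)+2m\qquad(Y\in\mathcal A).
\end{equation}

Our first step is to locate a good point within a box whose size does not depend on $Q$. Take a rational $\ell\in[\ln q_k,\ \ln q_k+\theta/4]$ and consider the linear program
\begin{equation}\label{lp}
\max\{C\bullet Y:\ Y\in\mathcal A,\ \ Y\bullet M_\sigma\le\ell\ \text{ for all }\sigma\in\Omega_k\}.
\end{equation}

\begin{lemma}\label{prox}
An optimal solution $Y^\circ$ of (\ref{lp}) can be found in strongly polynomial time. Let $R=m\cdot m!\,\lceil\ln(24\,n!/\eta)\rceil$. There is a point $Y'\in\mathcal A$ with $\|Y'-Y^\circ\|_\infty\le R$ and $\Delta(Y')\le\eta/8$.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

The radius $R$ is exponentially large, so an entrywise error bound on a gradient estimate would be useless. We bound the error in the one direction that matters.

Partition $\Omega_k$ into classes $\Omega_{k,j}$ according to the least $j\ge k$ for which $e_j$ is used, and discard the empty classes. Each class is the set of perfect matchings of a bipartite graph. At a point $Y\in\mathcal A$, use Lemma~\ref{count} and $\ell$ to estimate $G_j=\sum_{\Omega_{k,j}}v_\sigma(Y)$ by a number $\widehat G_j$ with relative error at most $\theta$. These numbers are stored through their logarithms. Draw $\lceil3m/(\theta^2\zeta)\rceil$ independent samples from each class, with probabilities proportional to $v_\sigma(Y)$, and let $\overline M_j$ be their mean matrix. Put
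\[
\widehat G=\sum_j\widehat G_j,\qquad \widehat g=\sum_j\widehat G_j\,\overline M_j\big|_{S_k}-C .
\]

\begin{lemma}\label{grad}
Let $Y,Y'\in\mathcal A$ be fixed before the sampling. With probability at least $1-\zeta$, we have $\widehat G\le2G(Y)$ and
\[
\widehat g\bullet(Y-Y')\ \ge\ h(Y)-h(Y')-9\theta^2G(Y).
\]
The estimate costs $\theta^{-2}\zeta^{-1}\poly(n,\log\frac1{\theta\zeta})$ operations.
\end{lemma}
\begin{proof} See the appendix. \end{proof}

The error here is quadratic in $\theta$ and does not involve $\|Y-Y'\|$. Function values are known only to first order in $\theta$, so we do not choose the best iterate by comparing them. We average the iterates instead, using an accuracy certificate in the sense of Nemirovski, Onn and Rothblum \cite{NOR}. (Mini-batch gradients in the ellipsoid method are also studied in \cite{GZ}.)

\begin{lemma}\label{cert}
Let $\mathcal B=[-R,R]^d$ and $0<r\le1\le R$. Suppose that an oracle answers each query $z_t\in\mathcal B$ with a rational vector $g_t\in[-1,1]^d$ of polynomial length. In $\poly(d,\log(R/r))$ time and queries, one can find weights $\lambda_t\ge0$ with sum $1$ such that $\sum_t\lambda_t\,g_t\cdot(z_t-z)\le r$ for all $z\in\mathcal B$.
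\end{lemma}
\begin{proof}
Run the ellipsoid method until the volume is below $(r/d)^d$. If the center is outside $\mathcal B$, cut parallel to a violated facet. Otherwise query it as $z_t$ and keep the halfspace $g_t\cdot(z_t-z)\ge0$; if $g_t=0$, stop with $\lambda_t=1$. If some $z\in\mathcal B$ had $g_t\cdot(z_t-z)>r$ for all $t$, then a cube of side $r/d$ in $\mathcal B$ containing $z$ would satisfy every cut, which is impossible. So $\max_{z\in\mathcal B}\min_t g_t\cdot(z_t-z)\le r$. The weights are an optimal solution of the dual linear program.
\end{proof}

\paragraph{Algorithm}
Set $Y^0=0$ and $r=\eta/(128m)$. Let $T$ bound the number of queries in Lemma~\ref{cert}, and set $\zeta=1/(4mT)$. For $k=1,\dots,m$:
\begin{enumerate}
\item Solve (\ref{lp}) to obtain $Y^\circ$.
\item Apply Lemma~\ref{cert} to the displacements $Y-Y^\circ\in V_k$ of sup norm at most $R$. At a query point $Y_t$, compute $\widehat G_t$ and $\widehat g_t$ from fresh samples, and let $u_t=1/(m+\widehat G_t)$. The entries of $u_t\widehat g_t$ lie in $[-1,1]$. Answer with this matrix, rounded entrywise to within $r/(2mR)$.
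\item Round each $u_t$ down to a rational $\tilde u_t\ge0$ with error at most $1/(64m)$. Set
\[
Y^k=\frac{\sum_t\lambda_t\tilde u_tY_t}{\sum_t\lambda_t\tilde u_t}.
\]
\end{enumerate}
Output $Y^m$. If a denominator in Step 3 is zero, report failure.

\paragraph{Running time}
Both $\log(R/r)$ and $T$ are $\poly(n,\log(1/\eps))$. By Lemmas~\ref{prox}--\ref{cert}, the algorithm uses $\eps^{-2}\poly(n,\log(1/\eps))$ operations. To control the lengths of the numbers, take a basic solution in Step 1. Its entries are linear combinations of $\ell$ and the entries of $Y^{k-1}$, with rational coefficients of length $\poly(n)$. The displacement $Y^k-Y^\circ$ has length $\poly(n,\log(1/\eps))$. Written over a common denominator, the iterates therefore grow in length by only an additive polynomial per stage.

\paragraph{Correctness}
\begin{lemma}\label{correct}
Each stage satisfies (\ref{stage}) with probability at least $1-1/(4m)$.
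\end{lemma}
\begin{proof}
The point $Y'$ of Lemma~\ref{prox} is determined before the samples of the stage are drawn. So with the stated probability, Lemma~\ref{grad} holds for $Y'$ at every query. Write $\Delta_t=\Delta(Y_t)$. By (\ref{mass}),
\[
\widehat g_t\bullet(Y_t-Y')\ge\Delta_t-\frac\eta8-18\theta^2(\Delta_t+m)\ge\frac{\Delta_t}2-\frac\eta4 .
\]
Lemma~\ref{cert} and the rounding bound give $\sum_t\lambda_tu_t\,\widehat g_t\bullet(Y_t-Y')\le2r$. With $\bar u=\sum_t\lambda_tu_t$, it follows that
\begin{equation}\label{avg}
\sum_t\lambda_tu_t\Delta_t\le\frac{\eta\bar u}2+4r .
\end{equation}
Again by (\ref{mass}), $1/u_t\le4\Delta_t+5m$. Multiplying by $\lambda_tu_t$ and summing gives $1\le2\eta\bar u+16r+5m\bar u$, so $\bar u\ge1/(8m)$. Consequently the right side of (\ref{avg}) is at most $3\eta\bar u/4$, and $\sum_t\lambda_t\tilde u_t\ge7\bar u/8$. Since $\Delta$ is convex and nonnegative on $\mathcal A$, we get $\Delta(Y^k)\le6\eta/7$.
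\end{proof}

\begin{theorem}\label{main}
There is a randomized algorithm that, given any rational doubly stochastic matrix $Q$ and any $\eps\in(0,1)$, outputs with probability at least $3/4$ a matrix $Y\in\mathbb Q^E$ such that
\begin{itemize}
\item $(1-\eps)Q\le Q^Y\le(1+\eps)Q$;
\item $|H(p^Y)-H(p^*)|\le\eps H(p^*)$ and $\KL(p^*\|\,p^Y)\le2\eps H(p^*)$.
\end{itemize}
It computes $\ln Q_e$ for each $e\in E$ to additive accuracy $\Theta(\eps/m)$. Otherwise it uses $\eps^{-2}\poly(n,\log(1/\eps))$ arithmetic operations and comparisons, independently of $Q$. All numbers have length polynomial in the input length and $\log(1/\eps)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{correct}, all $m$ stages succeed with probability at least $3/4$. Apply Lemma~\ref{nested}, and then Lemma~\ref{entropy} with $\eps/2$ in place of $\eps$. The cost was bounded above.
\end{proof}

The marginals of the output can be estimated to relative error $\eps/10$ by Lemma~\ref{count}. Checking and repeating therefore reduces the failure probability to any $\delta$, at the cost of a factor $\poly(\log(1/\delta))$.

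\section{Conclusion}
The maximum entropy model can be fitted to all $n^2$ marginal prices, to relative accuracy, in a number of operations that does not depend on those prices. The fitted model is the exact maximum entropy distribution of a nearby market. Its prices for rare joint events may nevertheless be far from the true ones, and no polynomial-time method avoids this unless \#P is tractable.

The exponent of $n$ in our algorithm is large, and we have not tried to reduce it. It would be interesting to know whether fitting can be made nearly as fast as a single estimate of the permanent.

\appendix
\begin{center}{\bf APPENDIX}\end{center}

\section{Proofs for the Hardness Result}
We need two lemmas. The first is a standard self-concordance argument, as in \cite{Bach}.

\begin{lemma}\label{stable}
Suppose that every $Z\in\mathbb R^E$ is equivalent to a matrix of $\ell_1$ norm at most $K\sqrt{\Var_{p^Y}(Z\bullet M_\sigma)}$. If $K^2\|Q-Q^Y\|_\infty\le1/2$, then $\frac12p^Y_\sigma\le p^*_\sigma\le2p^Y_\sigma$ for all $\sigma\in\Omega$.
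\end{lemma}
\begin{proof}
Let $Z$ be the representative of $Y^*-Y$ given by the hypothesis, and suppose $s=\|Z\|_1>0$. The values $Z\bullet M_\sigma$ lie in an interval of length $s$, so $p^{Y+uZ}\ge e^{-us}p^Y$ for $u\ge0$. Hence $\phi(u)=\ln\per(e^{Y+uZ})$ satisfies $\phi''(u)\ge e^{-us}s^2/K^2$. Integrating,
\[
\frac{s(1-e^{-s})}{K^2}\le\phi'(1)-\phi'(0)=Z\bullet(Q-Q^Y)\le\frac{s}{2K^2}.
\]
Thus $s\le\ln2$.
\end{proof}

Call a rational doubly stochastic matrix $B$ of order $\nu\ge2$ \emph{central} if its entries are at least $1/(2\nu)$ and its maximum entropy weights $W$ lie in $[1/2,2]$. Here $W$ is the exponential of the optimal parameter matrix, scaled so that its first row and column consist of ones.

\begin{lemma}\label{amp}
There is an absolute constant $c_0$ with the following property. Let $B$ be central, let $2\le i,j\le\nu$, and let $\rho\in[1/2,2]$ be rational. Put $\delta=\ln(W_{ij}/\rho)$. Let $k\ge1$ and $N\ge c_0(\nu+k)^4$ be integers with $2^k|\delta|\le N/200$.

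From $B,i,j,\rho,k,N$ one can construct, in time polynomial in $N$ and the lengths of $B$ and $\rho$, a doubly stochastic matrix $Q$ of order $n$, with $N\le n=O(kN)$ and nonzero entries at least a constant times $1/(\nu k)$. One also obtains permutations $\sigma_0,\sigma_1$, two candidate-position pairs, and rationals $\kappa_1,\kappa_2>0$ such that
\[
\ln\frac{p^*_{\sigma_1}}{p^*_{\sigma_0}}=2^k\delta+\ln\kappa_1+O(1),\qquad
\ln\Pr_{p^*}[\text{both pairs occur}]=2^k\delta+\ln\kappa_2+O(1).
\]
The implied constants are absolute.
\end{lemma}

\paragraph{Proof of Lemma \ref{amp}}
Put $t=2^{-N}$. The symbols $\tO$ and $\tOm$ hide factors $e^{O((\nu+k)^2)}N^{O(1)}$, which are below $t^{-0.001}$ when $c_0$ is large. We view a weight matrix $A$ as a digraph with loops, and permutations as its cycle covers. We write $p^A$ and $Q^A$ for the corresponding distribution and marginals.

We shall define weights $A'$ that depend on the unknown $W$, and whose marginals can nevertheless be computed very accurately from $B$. The matrix $Q$ will be this approximation.

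\medskip\noindent\emph{Step 1: the skeleton.}
Start with the complete digraph, including loops, on the \emph{base} vertices $1,\dots,\nu$. Add vertex-disjoint \emph{variable arcs} $x_0,\dots,x_k$ and $y_l,z_l$ for $1\le l\le k$. Their endpoints are the \emph{inner} vertices, and each has a loop of weight $1$. Write $x^-$ and $x^+$ for the tail and head of $x$. The \emph{connector} $x\Rightarrow y$ is the arc from $x^+$ to $y^-$. The \emph{amplifier arcs} and their costs are as follows, for $1\le l\le k$.
\begin{center}
\begin{tabular}{lc}
arcs & cost\\\hline
variable arcs & 8\\
$x_{l-1}\Rightarrow y_l$,\quad $y_l\Rightarrow x_{l-1}$,\quad $x_{l-1}\Rightarrow z_l$,\quad $z_l\Rightarrow x_{l-1}$ & 6\\
$y_l\Rightarrow z_l$,\quad $z_l\Rightarrow x_l$,\quad $x_l\Rightarrow y_l$ & 4\\
$1\to v$ and $v\to1$, for every inner vertex $v$ & 15\\
$i\to x_0^-$ and $x_0^+\to j$ & 14
\end{tabular}
\end{center}
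There are $d=22k+7$ of them. Give such an arc $e$ the weight $A_e=t^{\mathrm{cost}(e)}e^{a(e)\delta}$, where
\[
a(x_l)=2^l,\qquad a(y_l)=a(z_l)=-2^{l-1},
\]
and $a=0$ on the other arcs. Since $\sum_e|a(e)\delta|\le4\cdot2^k|\delta|\le N/50$, any product of the factors $e^{a(e)\delta}$ over distinct arcs lies between $t^{0.03}$ and $t^{-0.03}$.

A \emph{route} is either a cycle of amplifier arcs on inner vertices, or a path of amplifier arcs from a base vertex through inner vertices to a base vertex, possibly the same one. Its weight $w(C)$ is the product of its arc weights. Call the following routes \emph{short}:
\begin{enumerate}
\item[(i)] $1\to v\to1$ for each inner $v$, and $i\to x_0^-\to1$ and $1\to x_0^+\to j$ (costs $30,29,29$);
\item[(ii)] $1\to u\to v\to1$ for each connector $(u,v)$ (cost $34$ or $36$);
\item[(iii)] $i\to x_0^-\to x_0^+\to j$ (cost $36$);
\item[(iv)] the inner cycles $(x_{l-1},y_l)$, $(x_{l-1},z_l)$ and $(y_l,z_l,x_l)$ (costs $28,28,36$).
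\end{enumerate}
Every other route costs at least $37$. Indeed, any other path contains a variable arc, and only the path (iii) contains a variable arc and both arcs of cost $14$. Every inner cycle stays within one block $\{x_{l-1},y_l,z_l,x_l\}$. The remaining cycles of that block are $(x_{l-1},y_l,z_l)$ and $(x_{l-1},z_l,x_l,y_l)$, with costs $40$ and $52$.

The exponents $a(e)$ cancel on each cycle in (iv). So every short route has weight $t^{\mathrm{cost}}$, except that (iii) has weight $t^{36}W_{ij}/\rho$. For base vertices $a,b$, let $A_{ab}$ be $W_{ab}$ minus the total weight of the short routes from $a$ to $b$. This completes the skeleton matrix $A$.

For a short inner cycle $C$, let $\pi_C=w(C)$. For a short route from $a$ to $b$, let $\pi_C=w(C)B_{ab}/W_{ab}$. All these numbers are known rationals, because $W_{11}=W_{i1}=W_{1j}=1$ and $W_{ij}$ cancels in (iii). Let $D_C$ be the matrix with $+1$ on the arcs of $C$, with $-1$ on the loops at its inner vertices, and with $-1$ at $(a,b)$ if $C$ goes from $a$ to $b$. The matrix
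\[
\widetilde Q=(B\oplus I)+\sum_{C\text{ short}}\pi_CD_C
\]
is doubly stochastic. We claim that
\begin{equation}\label{skel}
\|Q^A-\widetilde Q\|_\infty=\tO(t^{36.97}).
\end{equation}

A skeleton permutation consists of a base permutation $\beta$, some of whose entries $(a,b)$ are replaced by routes from $a$ to $b$, together with inner cycles and loops. Those with two routes, or with a route that is not short, have total weight $\tO(t^{36.97})$. Write $W^\beta=\prod_aW_{a\beta(a)}$. Up to errors $\tO(t^{56})$, the other weights are:
\begin{itemize}
\item $W^\beta w(C)$, if the only route is a short inner cycle $C$;
\item $W^\beta w(C)/W_{ab}$, if it is a short route $C$ from $a$ to $b=\beta(a)$;
\item $W^\beta\big(1-\sum_Cw(C)/W_{ab}\big)$, summed over the routes in the previous case, if there is no route.
\end{itemize}
Let $\omega$ be the total weight of the short inner cycles. Since the weights $W$ have marginals $B$, the listed weights sum to $(1+\omega)\per W$. The weighted sum of their permutation matrices is $\big((1+\omega)(B\oplus I)+\sum_C\pi_CD_C\big)\per W$. Dividing, and using $\omega\pi_C=\tO(t^{56})$, gives (\ref{skel}).

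\medskip\noindent\emph{Step 2: removing the small entries.}
Let $L=100N$. Let $T_s=(2^{s+1}+(-1)^s)/3$, which lies in $[2^{s-1},2^s]$. This is the total weight of the matchings in a path with $s$ vertices and edge weights $2$.

Replace each amplifier arc $(u,v)$ by a \emph{wire}: a path from $u$ to $v$ through $L$ new vertices, with arcs in both directions and with loops of weight $1$ at the new vertices. Choose the arc weights so that:
\begin{itemize}
\item the two arcs of an interior edge have product $2$;
\item the two arcs of the end edge at $u$ have product $A_{uu}T_L/(2dT_{L-1})$, and similarly at $v$;
\item the $L+1$ forward arcs have product $A_{uv}T_L$.
\end{itemize}
Multiply the loop weight of each skeleton vertex $u$ by $1-\deg(u)/(2d)$, where $\deg(u)\le d$ counts its wires. Call the resulting matrix $A'$. Its order is $n=\nu+6k+2+dL$.

In any permutation, a wire is traversed completely forward, or completely backward, or is covered by loops and $2$-cycles. In the last case it \emph{absorbs} those of its ends that lie in its $2$-cycles. The total weights of the six states, divided by $T_L$, are
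\begin{center}
\begin{tabular}{cccccc}
$\emptyset$ & $u$ & $v$ & $u,v$ & forward & backward\\\hline
$1$ & $\frac{A_{uu}}{2d}$ & $\frac{A_{vv}}{2d}$ & $\frac{A_{uu}A_{vv}}{4d^2}(1+O(2^{-L}))$ & $A_{uv}$ & $O(2^{-L}/A_{uv})=O(t^{84})$
\end{tabular}
\end{center}
Therefore $p^{A'}$ is within total variation distance $\tO(t^{84})$ of the following experiment. Draw a skeleton permutation from $p^A$. Independently assign each fixed vertex to each of its wires with probability $1/(2d)$, and otherwise let it keep its loop. Then fill each wire according to its state.

Let $\mu_\emptyset,\mu_u,\mu_v,\mu_{uv},\mu_\to$ be the marginals on the arcs and new loops of a wire, conditional on the first five states. They are known rationals. In the first four states, an interior arc or loop that avoids the absorbing $2$-cycles has marginal $2T_aT_b/T_{a+b+2}$ or $T_aT_b/T_{a+b+1}$, where $a,b$ count the free vertices on its two sides. These values are at least $1/8$, and they change by $O(2^{-b})$ when $b$ decreases by one. Every position is far from one of the two ends, so
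\[
\|\mu_{uv}-\mu_u-\mu_v+\mu_\emptyset\|_\infty=O(2^{-L/2}).
\]

For a matrix $P$ on the skeleton, define $\Lambda(P)$ as follows. Keep the off-diagonal base entries, multiply $P_{uu}$ by $1-\deg(u)/(2d)$, and on the wire $(u,v)$ put
\[
\mu_\emptyset+\frac{P_{uu}}{2d}(\mu_u-\mu_\emptyset)+\frac{P_{vv}}{2d}(\mu_v-\mu_\emptyset)+P_{uv}(\mu_\to-\mu_\emptyset).
\]
The marginals of the experiment are $\Lambda(Q^A)+O(t^{50})$. Set $Q=\Lambda(\widetilde Q)$. The map $\Lambda$ preserves unit row and column sums. For $P=\widetilde Q$, the total coefficient of $\mu_\emptyset$ is at least $1/2$, and $\widetilde Q_{uu}\ge1/(4\nu)$. So $Q$ is doubly stochastic, has the same support as $A'$, and has nonzero entries at least $1/(8\nu d)$. By (\ref{skel}),
\begin{equation}\label{close}
\|Q-Q^{A'}\|_\infty=\tO(t^{36.97}).
\end{equation}

\medskip\noindent\emph{Step 3: $p^*$ is close to $p^{A'}$.}
We verify the hypothesis of Lemma~\ref{stable} with $K=\tO(t^{-18})$. Let $Z$ be a matrix on the support of $A'$, and let $s$ be the standard deviation of $Z\bullet M_\sigma$ under $p^{A'}$.

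By shifting rows, make $Z$ zero on all loops. By adding a matrix $(\psi_a-\psi_b)$, make it zero also on the following spanning tree: the base arcs $1\to b$ with $b\ne1$, all forward arcs of the wires leaving vertex $1$, and all forward arcs but the last of every other wire. Define $\widehat Z$ on the skeleton to equal $Z$ on base entries and loops, and to be the sum of $Z$ over the forward arcs on each wire. Then $\widehat Z$ vanishes on loops and on all arcs leaving $1$.

Consider an edge of a wire, and let $c$ be the sum of $Z$ on its two arcs. Its $2$-cycle is present with probability $\tOm(1)$, by (\ref{close}) and the rarity of backward wires. Replacing the $2$-cycle by two loops is an injective operation. It multiplies probabilities by $\tOm(1)$ and changes $Z\bullet M_\sigma$ by $-c$. Hence $|c|=\tO(s)$. It follows that, when no wire is backward, $Z\bullet M_\sigma$ is within $\tO(s)$ of the $\widehat Z$-value of the underlying skeleton permutation.

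A skeleton permutation with no route, or with just one route which is short, has probability $\tOm(t^{36})$. So it underlies some $\sigma$ for which $Z\bullet M_\sigma$ is within $\tO(t^{-18})s$ of the mean. Comparing with the identity, we see that all these skeleton permutations have $\widehat Z$-value $\tO(t^{-18})s$.

The transpositions $(1\,a)$ and the $3$-cycles $(1\,a\,b)$ now bound all base entries of $\widehat Z$. This in turn bounds the sum of $\widehat Z$ along every short route. Take the short routes in the order (i)--(iv), with $l$ increasing. Each contains exactly one arc that has not yet been bounded, and the bound grows by at most a constant factor for each $l$. Thus $\|\widehat Z\|_\infty\le2^{O(k)}\tO(t^{-18})s=\tO(t^{-18})s$. On a wire, each forward entry of $Z$ is zero or an entry of $\widehat Z$, and each backward entry is $c$ minus a forward entry. So $\|Z\|_1=\tO(t^{-18})s$.

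By (\ref{close}), $K^2\|Q-Q^{A'}\|_\infty=\tO(t^{0.97})\le1/2$. Lemma~\ref{stable} shows that $p^*$ and $p^{A'}$ agree pointwise within a factor of $2$.

\medskip\noindent\emph{Step 4: reading off $\delta$.}
The route $C^*:\ 1\to x_k^-\to x_k^+\to1$ has weight $t^{38}e^{2^k\delta}$. Let $\sigma_0$ be the identity. Let $\sigma_1$ traverse the three wires of $C^*$ forward and fix all other vertices. The ratio of their weights under $A'$ is $t^{38}e^{2^k\delta}T_L^3$, divided by three loop weights of constant order. So we may take $\kappa_1=t^{38}T_L^3$.

For the two pairs, take the last forward arc of the wire $1\to x_k^-$ and the first forward arc of the wire of $x_k$. They occur together exactly when both wires are forward. Skeleton permutations whose only route is $C^*$ have total probability $\Theta(B_{11}t^{38}e^{2^k\delta})$, which is $\tOm(t^{38.03})$. Any other skeleton permutation using those two arcs has cost at least $42$, and together these have probability $\tO(t^{41.97})$. So we may take $\kappa_2=B_{11}t^{38}$. \qed

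\paragraph{Proof of Theorem \ref{hard}}
Assume an oracle for one of the three problems.

\medskip\noindent\emph{Computing the weights of a central matrix.}
On an instance from Lemma~\ref{amp}, the oracle determines $2^k\delta$ to within $2n^{1-\gamma}+O(1)$. In case (a) we make two calls. In case (c) we evaluate $Y\bullet(M_{\sigma_1}-M_{\sigma_0})$.

Suppose we want $\ln W_{ij}$ to accuracy $2^{-b}$. We may assume that $b\ge\nu$ and that $b$ is large. Take $N=b^{c}$ for a sufficiently large integer $c=c(\gamma)$. For all $k\le2b$, we then have $N\ge c_0(\nu+k)^4$, the nonzero entries of $Q$ are at least $n^{-\gamma}$, and the error above is at most $N/500$.

Start with $\rho=1$ and $k=1$. Given $2^k|\delta|\le N/200$, the oracle lets us choose a new $\rho\in[1/2,2]$, with $O(k)$ bits, for which $2^k|\delta|\le N/400$. This is the hypothesis for $k+1$. After $2b$ rounds, $|\delta|\le N2^{-2b}\le2^{-b}$. So $\ln W$ can be computed to $b$ bits in polynomial time.

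\medskip\noindent\emph{From weights to permanents.}
We now invert the map from marginals to parameters, in the spirit of \cite{SV,BGS,Mon}. Let $\mathcal Z$ be the space of $\nu\times\nu$ matrices with zero row and column sums, with the Frobenius norm. Let $J$ be the all-ones matrix, let $\beta=1/(100\nu)$, and define $F(Y)=(\nu-1)(Q^Y-J/\nu)$ on $\mathcal Z$.

The derivative of $F$ is $\nu-1$ times the covariance of $M_\sigma$. Under the uniform distribution, $\Var(Z\bullet M_\sigma)=\|Z\|^2/(\nu-1)$ for $Z\in\mathcal Z$. For $\|Y\|\le\beta$, the distribution $p^Y$ is pointwise within a factor $e^{0.02}$ of uniform. Hence $F-\mathrm{id}$ is $0.03$-Lipschitz on this ball, and $F(0)=0$.

By the contraction principle, each $X\in\mathcal Z$ with $\|X\|\le\beta/2$ has a preimage $Y(X)$ in the ball. For rational $X$, the matrix $B=J/\nu+X/(\nu-1)$ is central, and $Y(X)$ is the orthogonal projection of its $\ln W$ onto $\mathcal Z$. So we can compute $Y(X)$ to any polynomial number of bits.

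Given a target $Y_0\in\mathcal Z$ with $\|Y_0\|\le\beta/10$, iterate $X\leftarrow X+Y_0-Y(X)$ from $X=0$, rounding to rational points of $\mathcal Z$. Apart from rounding errors, each step multiplies $\|X-F(Y_0)\|$ by at most $0.03/0.97$, and the iterates stay in $\|X\|\le\beta/4$. Thus $Q^{Y_0}$ can be computed to any polynomial number of bits.

Finally, let $A$ be a $0/1$ matrix of order $\nu$, and let $U=1000\nu^2\nu!$. The projection of $\ln(J+A/U)$ onto $\mathcal Z$ has norm at most $\beta/10$. So we can compute the marginal of its top left entry, which is
\[
(U+A_{11})\,\frac{\per\big((UJ+A)^{11}\big)}{\per(UJ+A)},
\]
where the superscript deletes the first row and column. This rational has denominator at most $\nu!(U+1)^\nu$, so continued fractions recover it exactly. Repeat on the trailing principal submatrices, with the same $U$. The product of the ratios gives $\per(UJ+A)$, whose residue modulo $U$ is $\per A$. Computing $\per A$ is \#P-hard \cite{Val}. \qed

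\medskip
For the remark after Theorem~\ref{hard}, suppose that $Y$ fits the marginals $B$ above to exponentially small error $\eps$. Then $Y$ is equivalent to $Y(X')$ for some $X'$ with $\|X'-X\|\le\nu^2\eps$, and $\|Y(X')-Y(X)\|\le\nu^2\eps/0.97$. Such a fit can therefore replace the first half of the proof.

\section{Proofs for the Algorithm}
\paragraph{Proof of Lemma \ref{prox}}
The point $Y^\sharp$ is feasible for (\ref{lp}). On the feasible set, $C\bullet Y=G(Y)-h(Y)\le3\,n!-h(Y^\sharp)$, so an optimum exists.

For $e=(a,b)\in S_k$, assignment duality shows that the constraints for all permutations through $e$ hold if and only if there are vectors $u^e,v^e$ with
\[
Y_e+\sum_{i\ne a}u^e_i+\sum_{j\ne b}v^e_j\le\ell,\qquad u^e_i+v^e_j\ge Y_{ij}\quad\big((i,j)\in E,\ i\ne a,\ j\ne b\big).
\]
So (\ref{lp}) has a formulation of size $\poly(n)$ with a $0,\pm1$ constraint matrix, and \cite{Tardos} applies.

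For the distance bound, we combine the cone decomposition of \cite{CGST} with a truncation like that of \cite{StV}. Let $D=Y^\sharp-Y^\circ$. Consider the cone of $Z\in V_k$ on which each of the linear forms $Z_e$ ($e\in S_k$) and $Z\bullet M_\sigma$ ($\sigma\in\Omega_k$) is zero or has the same sign as at $D$. The cone is pointed and is defined by $0/1$ forms. By Cramer's rule and Carath\'eodory's theorem,
\[
D=\sum_it_iZ_i
\]
with at most $m$ terms, where $t_i>0$ and the $Z_i$ are integer points of the cone with $\|Z_i\|_\infty\le m!$.

For each $\sigma\in\Omega_k$, the number $(Y^\circ+t_iZ_i)\bullet M_\sigma$ lies between $Y^\circ\bullet M_\sigma$ and $Y^\sharp\bullet M_\sigma$. So $Y^\circ+t_iZ_i$ is feasible, and optimality of $Y^\circ$ gives $C\bullet Z_i\le0$. Put $\tau=\lceil\ln(24\,n!/\eta)\rceil$ and
\[
Y'=Y^\circ+\sum_i\min(t_i,\tau)Z_i .
\]
Then $\|Y'-Y^\circ\|_\infty\le R$ and $C\bullet Y'\ge C\bullet Y^\sharp$.

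Let $\sigma\in\Omega_k$. If $Z_i\bullet M_\sigma\ge0$ whenever $t_i>\tau$, then $v_\sigma(Y')\le v_\sigma(Y^\sharp)$. Otherwise some $i$ with $t_i>\tau$ has $Z_i\bullet M_\sigma\le-1$, and all the $Z_j\bullet M_\sigma$ are nonpositive. In that case $v_\sigma(Y')\le e^{\ell-\tau}/q_k\le3e^{-\tau}$. Summing gives $\Delta(Y')\le3\,n!\,e^{-\tau}\le\eta/8$. \qed

\paragraph{Proof of Lemma \ref{grad}}
Write $v_\sigma=v_\sigma(Y)$, and put
\[
\alpha_\sigma=(Y-Y')\bullet M_\sigma=\ln\frac{v_\sigma}{v_\sigma(Y')},\qquad a_\sigma=\min(\alpha_\sigma,2).
\]
We have
\begin{equation}\label{ineq}
a_\sigma-a_\sigma^2/4\ge1-e^{-\alpha_\sigma}.
\end{equation}
This is clear for $\alpha_\sigma\ge2$. For $\alpha\le2$, it holds because $(e^{-\alpha}-1+\alpha)/\alpha^2=\int_0^1(1-s)e^{-s\alpha}\,ds$ is decreasing and exceeds $1/4$ at $\alpha=2$.

For the class $j$, let $I_j=\sum_{\Omega_{k,j}}v_\sigma a_\sigma$ and $U_j=\sum_{\Omega_{k,j}}v_\sigma a_\sigma^2$. Let $\bar a_j$ be the mean of $a_\sigma$ over the samples from this class. By Cauchy--Schwarz, $|I_j|\le\sqrt{G_jU_j}$. If the samples are exact, $G_j\bar a_j$ has mean $I_j$ and variance at most $G_jU_j\theta^2\zeta/(3m)$. By Chebyshev's inequality, except with probability $\zeta/3$, we have $|G_j\bar a_j-I_j|\le\theta\sqrt{G_jU_j}$ for all $j$. Allow a further $\zeta/3$ for the total variation errors of all the samples, and $\zeta/3$ for the failures of the estimates $\widehat G_j$.

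Outside these events, $\widehat G\le(1+\theta)G(Y)$, and
\[
\widehat G_j\bar a_j\ge I_j-3\theta\sqrt{G_jU_j}\ge I_j-\frac{U_j}4-9\theta^2G_j .
\]
Since $Y-Y'$ is supported on $S_k$ and $\alpha_\sigma\ge a_\sigma$, summing over $j$ gives
\begin{align*}
\widehat g\bullet(Y-Y')
&\ge\sum_{\sigma\in\Omega_k}v_\sigma\Big(a_\sigma-\frac{a_\sigma^2}4\Big)-9\theta^2G(Y)-C\bullet(Y-Y')\\
&\ge G(Y)-G(Y')-C\bullet(Y-Y')-9\theta^2G(Y),
\end{align*}
where the second line uses (\ref{ineq}). This is the claimed inequality. The cost follows from Lemma~\ref{count}. \qed

\end{document}
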